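\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\len}{len}

\begin{document}

\title[The Exact Threshold Constant]{The Exact Threshold Constant for Monotone Non-Boolean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma$ be the uniform probability measure on the simplex of distributions on $[q]=\{0,\ldots,q-1\}$. For all fixed $q\ge2$, $a\in[q]$ and $0<\eps<1/2$, we prove that
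\[
\max_f\gamma\big(\{\mu\mid \eps\le\PP_{x\sim\mu^{\otimes n}}[f(x)=a]\le1-\eps\}\big)
=\frac{q-1+o(1)}{e\ln n}\,\ln\frac{\ln\eps}{\ln(1-\eps)},
\]
where $f$ ranges over the symmetric monotone functions $[q]^n\to[q]$. This determines the constant in the $O(1/\log n)$ theorem of Lepsveridze and Lin for every alphabet. We also remove the symmetry hypothesis: the upper bound holds for all monotone functions, with $1/n$ replaced by the largest power index of a coordinate.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Friedgut and Kalai \cite{FK} says that the mean of a symmetric monotone Boolean function of $n$ bits climbs from $\eps$ to $1-\eps$ while the bias of the bits moves by $O(1/\log n)$. Over a larger alphabet the bias is a point of a simplex, and the threshold interval becomes a region of that simplex. Kalai and Mossel \cite{KM} showed that this region has small volume, and Lepsveridze and Lin \cite{LL} showed that its largest possible volume has order $1/\log n$. Here we find this volume asymptotically, and we replace symmetry by the requirement that no coordinate be powerful.

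\subsection{Notation}

Let $\Delta[q]$ be the simplex of probability measures on $[q]$, with normalized Lebesgue measure $\gamma$ and vertices $\delta_a$. The smallest atom of $\mu$ is $\mu_*$, and $\Delta_\alpha=\{\mu\mid\mu_*\ge\alpha\}$. We also write $\mu$ for the product measures $\mu^{\otimes n}$. For $x,y\in[q]^n$, the relation $x\le_a y$ means that $y_i\in\{x_i,a\}$ for all $i$. The first definition is from \cite{KM}.

\begin{definition}
We call $f\colon[q]^n\to[q]$ \emph{monotone} if $f(x)=a$ and $x\le_a y$ force $f(y)=a$. We call it \emph{symmetric} if it is invariant under a transitive group of permutations of the coordinates.
\end{definition}

\begin{definition}
The \emph{$j$-fibre} of $x$ consists of the points that agree with $x$ off coordinate $j$. The \emph{influence} $I_j(f;\mu)$ is the $\mu$-probability that $f$ is not constant on this fibre. The \emph{power index} of $j$ is $\psi_j(f)=\int I_j(f;\mu)\,d\gamma(\mu)$.
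\end{definition}

For monotone Boolean functions, $\psi_j$ is the Shapley value. We put $f_a=\I[f=a]$, $F_a(\mu)=\E_\mu f_a$, and
\[
\mathcal D_a(f)=\{\mu\mid\eps\le F_a(\mu)\le1-\eps\},\qquad
\mathcal U(f)=\{\mu\mid\max_aF_a(\mu)\le1-\eps\}.
\]
Thus $\mathcal U(f)$ contains every $\mathcal D_a(f)$. Finally, let
\[
\Lambda(\eps)=\ln\frac{\ln\eps}{\ln(1-\eps)}.
\]

\subsection{Main Results}

\begin{theorem}\label{thm:main}
Fix $q\ge2$, $a\in[q]$ and $0<\eps<1/2$. As $n\to\infty$, the maxima of $\gamma(\mathcal D_a(f))$ and of $\gamma(\mathcal U(f))$ over symmetric monotone $f\colon[q]^n\to[q]$ are both
\[
(1+o(1))\,\frac{q-1}{e}\cdot\frac{\Lambda(\eps)}{\ln n}.
\]
\end{theorem}

The upper bound is a special case of the following result.

\begin{theorem}\label{thm:power}
Fix $q\ge2$ and $0<\eps<1/2$. If $f\colon[q]^n\to[q]$ is monotone and $\max_j\psi_j(f)\le e^{-L}$, then
\[
\gamma(\mathcal U(f))\le(1+o(1))\,\frac{q-1}{e}\cdot\frac{\Lambda(\eps)}{L},
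\]
where $o(1)\to0$ as $L\to\infty$, uniformly in $n$ and $f$.
\end{theorem}

Indeed, a symmetric monotone function has $\psi_j\le(q-1)/n$ by Lemma \ref{lem:eff}. It follows that the constant in Theorem \ref{thm:power} is also optimal. We claim no uniformity of the error terms in $q$ or $\eps$.

\section{Previous Sharp Threshold Results}

\subsection{Results for $q=2$}

The bound of Friedgut and Kalai comes from the Russo--Margulis formula and a lower bound on influences. Rossignol \cite{Ros} made its constant explicit.

\begin{theorem}[Rossignol \cite{Ros}]
If $f\colon\{0,1\}^n\to\{0,1\}$ is symmetric and monotone, then $\gamma(\mathcal D_1(f))\le(1+o(1))\ln\frac{1-\eps}{\eps}/\ln n$.
\end{theorem}

The tribes function of Ben-Or and Linial \cite{BL} shows that the order is correct. Without symmetry, Kalai \cite{Kal} proved that small Shapley values force a sharp threshold, and Kalai and Lifshitz \cite{KL} obtained the width $O(1/L)$ when all Shapley values are at most $e^{-L}$. Theorem \ref{thm:power} extends their bound to all alphabets, with the best constant. Larger symmetry groups give narrower thresholds; see \cite{OAI} for graph properties.

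\subsection{Results for $q>2$}

Kalai and Mossel \cite{KM} proved $\gamma(\mathcal D_a(f))=O(\log\log n/\log n)$ and conjectured that the factor $\log\log n$ is unnecessary. This was confirmed in \cite{LL}.

\begin{theorem}[Lepsveridze and Lin \cite{LL}]
If $f\colon[q]^n\to[q]$ is symmetric and monotone, then $\gamma(\mathcal D_a(f))\le C(q)\ln\frac{1-\eps}{\eps}/\ln n$. This is sharp up to a factor depending on $q$.
\end{theorem}

Both papers integrate a differential inequality along rays ending at $\delta_a$. We adapt that method for a rough estimate (Lemma \ref{lem:bdry}). The exact constant comes instead from lines parallel to the edges of the simplex, on which we compare the two ends of the threshold window directly.

\subsection{Tools for Product Spaces}

Fix $\mu$ with $\mu_*>0$. We write $\E_W$ for averaging over the coordinates in $W$, and set $D_j=\mathrm{id}-\E_j$ and $P_t=\exp(-t\sum_jD_j)$. In the orthogonal Efron--Stein decomposition $u=\sum_Su_S$, the operator $D_j$ keeps the terms with $j\in S$, and $P_t$ multiplies $u_S$ by $e^{-t|S|}$. We write $\osc$ for maximum minus minimum, and $\partial_ju(x)$ for the oscillation of $u$ on the $j$-fibre of $x$. Entropy, $\Ent_Wu=\E_W[u\ln u]-\E_Wu\ln\E_Wu$, satisfies the tensorization inequality $\Ent_Wu\le\sum_{i\in W}\E_W\Ent_iu$.

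\begin{theorem}[Hypercontractivity; see \cite{DSC}]\label{thm:hc}
There is an absolute $c>0$ such that $\|P_tu\|_2\le\|u\|_r$ for $0\le t\le1$ and $2/r=1+ct/\ln(1/\mu_*)$.
\end{theorem}

By H\"older's inequality, if $u$ vanishes off a set of measure at most $e^{-y}$, then
\begin{equation}\label{eq:decay}
\int_0^1\|P_tu\|_2^2\,dt\le\frac{\ln(1/\mu_*)}{cy}\,\|u\|_2^2.
\end{equation}

A \emph{$p$-random} set contains each coordinate independently with probability $p$. The next lemma is an instance of the link between hypercontractivity and entropy contraction found by Ahlswede and G\'acs \cite{AG}.

\begin{lemma}\label{lem:erase}
Given $\alpha,\zeta,p_0\in(0,1)$, there is $c>0$ such that the following holds. Let $\mu\in\Delta_\alpha$, let $W$ be $p$-random with $p_0\le p\le1/2$, and let $v\colon[q]^n\to[0,1]$ have $\E v\le e^{-L}$, where $L>0$. Then
\[
\E\big[\E_Wv\cdot\I[\E_Wv>e^{-(1-\zeta)pL}]\big]\le e^{-cL}\,\E v.
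\]
\end{lemma}

\begin{proof}
Put $p'=(1-\zeta/2)p$, $s=1+\sigma$ and $r=1+(1-p')\sigma$. As $\sigma\to0$,
\[
z^{1+\sigma}-1-(1+\sigma)(z-1)=(1+o(1))\,\sigma\,(z\ln z-z+1)
\]
uniformly on $[0,1/\alpha]$; near $z=1$, compare second derivatives. So for small $\sigma$, every $u\ge0$ on $[q]$ with mean $1$ satisfies $(1-p)\E u^s+p\le\E u^r\le(\E u^r)^{s/r}$. Thus averaging out one coordinate with probability $p$ is a contraction from $L^r$ to $L^s$. Since $r\le s$, this tensorizes by Minkowski's inequality, and $\E(\E_Wv)^s\le(\E v)^{s/r}$. The left side in the lemma is therefore at most $e^{\sigma(1-\zeta)pL-\sigma p'L/r}\,\E v$. This suffices when $\sigma$ is small.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:power}}

\subsection{Reduction to Two Values}

Except in Sections \ref{sec:mask} and \ref{sec:tight}, $f$ satisfies the hypotheses of Theorem \ref{thm:power} and $L$ is large. Coupling $x\sim\mu$ and $x'\sim\mu'$ so that $x\le_ax'$ gives
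\begin{equation}\label{eq:mono}
F_a(\mu')\ge F_a(\mu)\quad\text{if }\mu'(d)\le\mu(d)\text{ for all }d\ne a.
\end{equation}
For distinct $a,b$, write $x\preceq y$ if for each $i$ we have $x_i=y_i$, $x_i=b$ or $y_i=a$. This is a partial order. A real function that respects it is called \emph{$ab$-increasing}.

\begin{lemma}\label{lem:sand}
There is an $ab$-increasing $f^*\colon[q]^n\to\{0,1\}$ with $f_a\le f^*\le1-f_b$.
\end{lemma}

\begin{proof}
Let $f^*(y)=1$ exactly when $f(x)=a$ for some $x\preceq y$. For such a pair, set $z_i=a$ if $y_i=a$, and $z_i=x_i$ otherwise. Then $x\le_az$ and $y\le_bz$. Hence $f(z)=a$, which rules out $f(y)=b$.
\end{proof}

Here is the plan. An \emph{$ab$-line} is a line with direction $\delta_a-\delta_b$, and we measure length on it by the change in $\mu(a)$. We show that, after a random restriction, a function with small influences and total influence $O(L)$ becomes almost constant when certain rare events on disjoint blocks are averaged out. An inequality for a single block then shows that $a$ and $b$ coexist on a segment of length at most about $\Lambda(\eps)/(eL)$ on each $ab$-line. Finally, the lines on which two values coexist have total measure at most about $q-1$, summed over all pairs of values.

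\subsection{Russo--Margulis Along Rays}

For a fixed letter $a$ and $u\ge0$, let $\mu_u=e^{-u}\mu+(1-e^{-u})\delta_a$. Write $x^{j\to a}$ for $x$ with its $j$th letter set to $a$. The product rule gives
\begin{equation}\label{eq:russo}
\frac{d}{du}F_a(\mu_u)=\sum_j\E_{\mu_u}[f_a(x^{j\to a})-f_a(x)].
\end{equation}
A nonconstant fibre contributes the measure of its zeros. So \eqref{eq:russo} is at least $\sum_j\|D_jf_a\|_2^2$, computed under $\mu_u$, and also at least $(\mu_u)_*\sum_jI_j(f_a;\mu_u)$.

\begin{lemma}\label{lem:eff}
Every monotone $f$ satisfies $\sum_j\psi_j(f)\le q-1$.
\end{lemma}

\begin{proof}
If $f$ takes $k$ values on the $j$-fibre of $x$, then $\sum_a(f_a(x^{j\to a})-f_a(x))=k-1$ by monotonicity. Hence the sum of \eqref{eq:russo} over $a$, at $u=0$, is at least $\sum_jI_j(f;\mu)$. The map $\mu\mapsto\mu_u$ scales volume by $e^{-(q-1)u}$, so $\int F_a(\mu_u)\,d\gamma\le e^{(q-1)u}\int F_a\,d\gamma$, with equality at $u=0$. Differentiate there and sum over $a$.
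\end{proof}

The power index controls influences only on average. To obtain a pointwise bound, put $\sigma=L^{-3}$ and call $\mu$ \emph{$a$-tame} if
\[
\mu_*\ge L^{-2},\qquad\sum_jI_j(f_a;\mu)\le L^2,\qquad F_a(\mu_\sigma)-F_a(\mu)\le1/L.
\]
Since $\int_0^\infty(F_a(\mu_{u+\sigma})-F_a(\mu_u))\,du\le\sigma$, the third condition fails on each ray only for a set of $u$ of length at most $L^{-2}$.

\begin{lemma}\label{lem:tame}
If $\mu$ is $a$-tame and $H=\{j\mid I_j(f_a;\mu)>L^{6q}e^{-L}\}$, then $\|f_a-\E_Hf_a\|_2^2\le2/L$.
\end{lemma}

\begin{proof}
Choose $\mu'$ at random, with the atoms $\mu'(d)$, $d\ne a$, independent and uniform on $[e^{-\sigma}\mu(d),\mu(d)]$. Its law has density at most $(2L^5)^{q-1}$ with respect to $\gamma$. Couple $x\sim\mu$ and $x'\sim\mu'$ coordinatewise with $x\le_ax'$. Obtain $(y,y')$ by resampling the pairs $(x_j,x_j')$ with $j\in H$. By \eqref{eq:mono}, each of the events $f_a(x)\ne f_a(x')$ and $f_a(y)\ne f_a(y')$ has probability at most $1/L$. As $|H|\le L^{2-6q}e^L$, we also have
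\[
\PP[f_a(x')\ne f_a(y')]\le\sum_{j\in H}\E I_j(f;\mu')\le|H|(2L^5)^{q-1}e^{-L}\le1/L.
\]
The lemma follows because $\|f_a-\E_Hf_a\|_2^2=\frac12\PP[f_a(x)\ne f_a(y)]$.
\end{proof}

\subsection{Rare Events Carry the Variance}\label{sec:mask}

For a set $Z$ of coordinates and an event $\mathcal E_Z\subseteq[q]^Z$, define an operator $\Pi_Z$ as follows. If $x_Z\notin\mathcal E_Z$, then $\Pi_Zu(x)=u(x)$. Otherwise $\Pi_Zu(x)$ is the $\mu$-average of $u$ over $x_Z\in\mathcal E_Z$, with the other coordinates fixed. A \emph{masking} of $V$ is a product of such operators over disjoint blocks $Z\subseteq V$. It is a conditional expectation, hence an orthogonal projection.

\begin{proposition}\label{prop:mask}
Given $\alpha,K>0$ and $0<\zeta\le1/20$, there are $\eta_0,L_0>0$ such that the following holds. Let $L\ge L_0$ and $\mu\in\Delta_\alpha$, and let $f\colon[q]^n\to[0,1]$ satisfy
\[
\sum_j\E\partial_jf\le KL,\qquad\max_j\E\partial_jf\le e^{-L}.
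\]
Then there are $\eta\in[\eta_0,1/2]$ and a random triple $(V,\omega,\Pi)$ such that:
\begin{enumerate}
\item $V$ is $\eta$-random, and $\omega\sim\mu^{\otimes V^c}$ given $V$;
\item $\Pi$ is a masking of $V$ whose events have measure at most $e^{-(1-7\zeta)\eta L}$;
\item the restriction $f_\omega\colon[q]^V\to[0,1]$ satisfies $\E\|\Pi f_\omega-\E f\|_2^2\le4\zeta^2$.
\end{enumerate}
\end{proposition}

Step 2 below is a form of the pinning argument that makes a measure close to a product (compare \cite{Aus}). Step 4 uses Beck's shattering argument \cite{Beck}. For earlier uses of random restrictions in influence inequalities, see \cite{KKKMS}.

\begin{proof}
We will choose a large constant $M$, and then a much larger constant $N$. Constants $C$ depend only on $q,\alpha,K,\zeta$. Terms $o(1)$ refer to $L\to\infty$ with $M,N$ fixed. Put $\theta=L^{-1/100}$ and $\beta=\zeta/10$.

\emph{Step 1: smoothing.} Let $g=P_{t_0}f$ with $t_0=\zeta^2/(KL)$. Then $\E\partial_jg\le\E\partial_jf$ and $\|f-g\|_2^2\le t_0\sum_j\|D_jf\|_2^2\le\zeta^2$. It therefore suffices to prove (3) for $g$ with the bound $\zeta^2$. We have
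\begin{equation}\label{eq:smooth}
\sum_{i\ne j}\|D_iD_jg\|_2^2\le CL^2,\qquad\sum_j(\partial_jg(x))^2\le CL\quad\text{for every }x.
\end{equation}
The first bound follows from $k^2e^{-2t_0k}\le t_0^{-2}$. For the second, write $g(x)=\E f(y)$, where $y$ resamples each letter of $x$ with probability $1-e^{-t_0}$. Let $G_j(d)=\E[f(y)\mid y_j=d]$. Orthogonality gives $\sum_j\Var G_j(y_j)\le1$. The letter $y_j$ equals $x_j$ with probability at least $1/2$, and equals each other letter with probability at least $\alpha t_0/2$. Hence $(\partial_jg(x))^2\le(\osc G_j)^2\le CL\Var G_j(y_j)$.

Set $z_j=(\partial_jg-\theta)_+$ and $w_j=z_j^2$. These functions do not depend on $x_j$. Fix all coordinates other than $i\ne j$, and take maxima over the remaining two. Since oscillation is a seminorm, $\partial_iz_j\le4\max|D_iD_jg|$ and $\partial_iw_j\le4\max\partial_ig$. Moreover, $\partial_iw_j=0$ unless $z_j>0$ for some value of $x_i$, and $\partial_ig$ does not depend on $x_i$. Thus $\partial_iw_j\le4\alpha^{-2}\E_i\E_j[\I[z_j>0]\,\partial_ig]$. By \eqref{eq:smooth}, at most $CL\theta^{-2}$ of the $z_j$ are positive at any point. We obtain
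\begin{equation}\label{eq:second}
\sum_{i,j}\|\partial_iz_j\|_2^2\le CL^2,\qquad\sum_{j\in W}\E_W\partial_iw_j\le CL\theta^{-2}\,\E_W\partial_ig\quad\text{whenever }i\in W.
\end{equation}

\emph{Step 2: choosing the scale.} Let $W$ be $p$-random and independent of $x\sim\mu$. Given $W$ and $x_{W^c}$, put $\iota_j=\E_W\partial_jg$ and $m_j=\E_Ww_j\le\iota_j$. Let $\pi_j$ be the measure on $[q]^W$ with density $w_j/m_j$; indices with $m_j=0$ are omitted from sums. Let $r_{ji}$ be the density of the $i$th marginal of $\pi_j$. Write $k_j$ and $k_{ji}$ for the relative entropies of $\pi_j$ and of this marginal with respect to $\mu$. Then $\sum_ik_{ji}\le k_j\le\ln(1/m_j)$. The $\chi^2$ bound and Pinsker's inequality give $k_{ji}\le(\osc r_{ji})^2\le Ck_{ji}$.

Let $\Phi(p)=\E\sum_j\Ent_Ww_j=\E\sum_jm_jk_j$. Since $\Ent_iw_j\le\Var_i(w_j)/\E_iw_j\le C(\partial_iz_j)^2$, tensorization and \eqref{eq:second} give $0\le\Phi(p)/p\le CL^2$. The chain rule reads $\Ent_Ww_j=\E_i\Ent_{W\setminus\{i\}}w_j+m_jk_{ji}$ for $i\in W$. Differentiating in $p$ therefore gives $p\Phi'(p)=\E\sum_jm_j\sum_{i\in W}k_{ji}$. As $(\Phi-p\Phi')/p^2=-(\Phi/p)'$, we have
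\[
\int_{e^{-N}/2}^{1/2}\frac{\Phi-p\Phi'}{p}\,\frac{dp}{p}\le CL^2.
\]
Fix $p\in[e^{-N}/2,1/2]$ with $\Phi-p\Phi'\le CpL^2/N$, and put $R=pL$. Restricting the sums to $j\in W$ multiplies their expectations by $p$, so
\begin{equation}\label{eq:scale}
\E\sum_{j\in W}\iota_j\le KR,\quad\E\sum_{j\in W}m_jk_j\le CR^2,\quad\E\sum_{j\in W}m_j\Big(k_j-\sum_ik_{ji}\Big)\le\frac{CR^2}{N}.
\end{equation}

\emph{Step 3: local events.} Obtain $V$ by keeping each element of $W$ independently with probability $1-\zeta$. Set $\eta=(1-\zeta)p$ and $\omega=x_{V^c}$. The \emph{mass} of a property of $(W,V,x,j)$ is
\[
\frac1R\,\E\sum_{j\in W}w_j(x)\,\I[\text{the property holds}].
\]
Under this weighting, $x_W$ has law $\pi_j$ given $W,x_{W^c},j$.

Call $j\in W$ \emph{deep} if $\iota_j<e^{-MR}$. Call it \emph{regular} if $e^{-MR}\le\iota_j\le e^{-(1-\zeta)R}$ and $m_j\ge\iota_j/L$. We have $m_j\ln(1/m_j)=m_jk_j+\E_W[w_j\ln(1/w_j)]\le m_jk_j+\iota_j$, so deep indices have mass at most $C/M$. Indices that are neither deep nor regular have mass $o(1)$, by Lemma \ref{lem:erase} and \eqref{eq:scale}.

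Let $S_j=\{i\in W\mid\osc r_{ji}\ge\theta^3\}$. For regular $j$ we have $|S_j|\le C\theta^{-6}\ln(1/m_j)\le L^{1.1}$. By \eqref{eq:second},
\begin{equation}\label{eq:load}
\sum_{j\in W}m_j\osc r_{ji}\le CL\theta^{-2}\iota_i\qquad(i\in W).
\end{equation}
Consequently $\E\sum_{j\in W}m_j\sum_{i\notin S_j}k_{ji}\le C\theta LR=o(R^2)$.

For $U\subseteq W$, let $\ell_j(U)=\sum_{i\in U}\ln r_{ji}(x_i)$. Markov's inequality gives $\mu(\ell_j(U)\ge y)\le e^{-y}$. The variable $X_j=\ln(w_j/m_j)-\ell_j(S_j)$ has $\pi_j$-mean $k_j-\sum_{i\in S_j}k_{ji}$. Its negative part has mean at most $1$, because $\E_{\pi_j}e^{-X_j}\le1$. Hence the property $X_j>\zeta R$ has mass at most $C/N+o(1)$.

Split $S_j$ into $S_j^+=\{i\in S_j\mid\iota_i\ge e^{\beta R}\iota_j\}$ and $S_j^-=S_j\setminus S_j^+$. Define the events
\begin{gather*}
Y_j=\{\ell_j(S_j^+\cap V)\ge\zeta R/2\},\qquad A_j=\{\ell_j(S_j^-\setminus V)\ge\zeta R/2\},\\
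B_j=\{\ell_j(S_j^-\cap V)\ge(1-6\zeta)R\}.
\end{gather*}
Suppose that $j$ is regular, $z_j\ge\theta$ and $X_j\le\zeta R$. Then $\ell_j(S_j)\ge(1-3\zeta)R$, so $\ell_j(S_j^+)\ge\zeta R$ or $\ell_j(S_j^-)\ge(1-4\zeta)R$. By Chebyshev's inequality over the choice of $V$, the event $Y_j\cup(A_j\cap B_j)$ then fails with probability at most $CR^{-2}\sum_i\ln^2r_{ji}(x_i)$. Since $r\ln^2r\le(r-1)^2$, this sum has $\pi_j$-mean at most $Ck_j$. With \eqref{eq:scale}, we conclude that
\begin{equation}\label{eq:exc}
\operatorname{mass}\big(j\text{ regular},\ z_j\ge\theta,\ x\notin Y_j\cup(A_j\cap B_j)\big)\le C/N+o(1).
\end{equation}

\emph{Step 4: the blocks.} Form a graph on the regular $j\in V$ by joining two indices when their sets $S_j^-\cup\{j\}$ intersect. If $j$ is regular and $i\in S_j^-$, then $m_j\osc r_{ji}>\theta^3e^{-\beta R}\iota_i/L$. By \eqref{eq:load}, each $i$ lies in at most $CL^2\theta^{-5}e^{\beta R}$ such sets $S_j^-$. Thus all degrees are at most $d=e^{2\beta R}$.

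Call a vertex $j$ \emph{active} if $A_j$ occurs. Given $W,V,x_{W^c}$, pairwise nonadjacent vertices are active independently, each with probability at most $e^{-\zeta R/2}$. Let $k=\lceil L\rceil$. By greedy selection, a connected set of more than $k(d+1)$ vertices contains $k$ pairwise nonadjacent vertices that form a connected set in the square of the graph. Each vertex lies in at most $(ed^2)^k$ such $k$-sets, and the expected number of vertices is at most $KRe^{MR}$. So, except with probability
\[
KRe^{MR}\big(ed^2e^{-\zeta R/2}\big)^k=o(1),
\]
all components of the active subgraph have at most $k(d+1)$ vertices. In the exceptional case let $\Pi$ be the identity. This case contributes $o(1)$ below, and we ignore it.

Let $B_j^*\subseteq[q]^V$ be the Hamming neighborhood of $B_j$ of radius $\sqrt L$. It depends only on the coordinates in $S_j^-\cap V$, which do not include $j$. Also $\mu(B_j^*)\le(qL^{1.1}/\alpha)^{\sqrt L}e^{-(1-6\zeta)R}$. For each active component $\Gamma$, take
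\[
Z=\bigcup_{j\in\Gamma}(S_j^-\cup\{j\})\cap V,\qquad\mathcal E_Z=\bigcup_{j\in\Gamma}B_j^*.
\]
These blocks are disjoint, and $\mu(\mathcal E_Z)\le e^{-(1-7\zeta)R}$. They define a masking $\Pi$ satisfying (2), determined by $(W,V,\omega)$. The function $h=\Pi g_\omega$ satisfies
\begin{equation}\label{eq:flat}
D_jh=0\text{ on }B_j^*\text{ for every active }j.
\end{equation}

\emph{Step 5: $h$ is almost constant.} For $j\in V$, set
\[
\lambda_j=M^{-\min\{R^{-1}\ln(1/\iota_j),\,M\}/\beta}\in[\lambda,1],\qquad\text{where }\lambda=M^{-M/\beta}.
\]
Deep indices have $\lambda_j=\lambda$. If $j$ is regular and $i\in S_j^+\cap V$, then $\lambda_i\ge M\lambda_j$. On $L^2([q]^V)$ let $Q_t=\exp(-t\sum_{j\in V}\lambda_jD_j)$, which resamples coordinate $j$ at rate $\lambda_j$. Put $\tau=\theta^{-1/2}/L$ and $F=\E f$. Since $\Pi$ is an orthogonal projection fixing the constants,
\begin{equation}\label{eq:cov}
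\|h-F\|_2^2=\langle Q_\tau g_\omega-F,h-F\rangle+\int_0^\tau\sum_{j\in V}\lambda_j\langle Q_tD_jg_\omega,D_jh\rangle\,dt.
\end{equation}

Lowering all rates to $\lambda$ can only increase $\|Q_\tau g_\omega-F\|_2$. Define $t_1$ by $e^{-2t_1}=1-\eta+\eta e^{-2\lambda\tau}$, so that $t_1L$ has order $L^{1/200}$. Averaging the Efron--Stein expansion over $V$ and applying Theorem \ref{thm:hc}, we get
\[
\E\|Q_\tau g_\omega-F\|_2^2\le\|P_{t_1}g-F\|_2^2\le\sum_j\|P_{t_1}D_jg\|_2^2\le KLe^{-t_1L/C}=o(1).
\]

To treat the integral in \eqref{eq:cov}, write $D_jg_\omega=u_j^1+\dots+u_j^5$, assigning each point to the first case that applies:
\begin{enumerate}
\item[1.] $z_j<\theta$ or $\E_V\partial_jg>e^{-2R/3}$;
\item[2.] $j$ is deep;
\item[3.] $j$ is regular and $Y_j$ occurs;
\item[4.] $j$ is regular and $A_j\cap B_j$ occurs;
\item[5.] all other points.
\end{enumerate}
The function $u_j^4$ vanishes unless $j$ is active, and it is supported on $B_j$. To leave $B_j^*$ from $B_j$, more than $\sqrt L$ coordinates of $S_j$ must be resampled. By \eqref{eq:flat} and Markov's inequality, $|Q_tD_jh|\le\tau L^{0.6}$ on $B_j$ for $t\le\tau$. So case 4 contributes at most $\tau^2L^{0.6}KL=o(1)$ in expectation.

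For the other cases, note that $\int_0^\infty\sum_j\lambda_j\|Q_{t/2}D_jh\|_2^2\,dt=\Var h\le1$. By Cauchy--Schwarz, the expected contribution of case $s$ is at most $\sqrt{T_s}$, where
\[
T_s=\E\sum_{j\in V}\lambda_j\int_0^\tau\|Q_{t/2}u_j^s\|_2^2\,dt.
\]
Lemma \ref{lem:erase}, applied to $V$, gives $T_1\le\tau(2\theta KL+o(1))=o(1)$. For $s\ge2$ we have $(u_j^s)^2\le4w_j$, and the support of $u_j^s$ has measure at most $e^{-2R/3}/\theta\le e^{-R/2}$. All rates are at least $\lambda$, so \eqref{eq:decay} gives
\[
\int_0^\tau\|Q_{t/2}u_j^s\|_2^2\,dt\le\frac{C\|u_j^s\|_2^2}{\lambda R}.
\]
The mass bounds of Step 3, including \eqref{eq:exc}, now give $T_2\le C/M$ and $T_5\le C/(\lambda N)+o(1)$. Finally, $u_j^3$ is supported on $Y_j$. This event has measure at most $e^{-\zeta R/2}$ and depends only on coordinates of rate at least $M\lambda_j$. Applying \eqref{eq:decay} in those coordinates, with the others fixed, lets us replace $\lambda$ by $M\lambda_j$ in the last display. Hence $T_3\le C/M$.

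Altogether, $\E\|h-F\|_2^2\le CM^{-1/2}+C(\lambda N)^{-1/2}+o(1)$. This is at most $\zeta^2$ when $M$, then $N$, and then $L$ are large enough.
\end{proof}

\subsection{Two Values Coexist Only on Short Segments}

For $\kappa>1$, define
\[
\phi(t)=\min\{1-(1-t)^\kappa,\ t^{1/\kappa}\},\qquad\chi(t)=\min\{\kappa t,\ 1-(1-t)/\kappa\}.
\]
The function $\phi$ is increasing, concave and $\kappa$-Lipschitz on $[0,1]$. It fixes $0$ and $1$, and $\phi\le\chi$. The next lemma says that a small change of measure pays for masking a rare event.

\begin{lemma}\label{lem:block}
Let $s>\ln\kappa$, and let $y$ be large in terms of $s$ and $\kappa$. Suppose that $\mu$ and $\nu=\mu+\frac{s}{ey}(\delta_a-\delta_b)$ have positive atoms, and that $\mu(\mathcal E_Z)\le e^{-y}$. Then every $ab$-increasing $g\colon[q]^Z\to[0,1]$ satisfies $\E_\nu\phi(g)\ge\E_\mu\phi(\Pi_Zg)$.
\end{lemma}

\begin{proof}
Let $U$ be a set with $ab$-increasing indicator, and let $G(t)$ be its measure under $\mu+t(\delta_a-\delta_b)$. Then $G'$ is the sum of the influences of $U$. An indicator has entropy at most $1/e$ on each fibre, and entropy zero on a constant fibre. Tensorization, for $U$ and for its complement, gives
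\[
G'\ge eG\ln\frac1G,\qquad G'\ge e(1-G)\ln\frac1{1-G}.
\]
Hence $\nu(U)\ge\mu(U)^{\exp(-s/y)}$ and $\nu(U^c)\le\mu(U^c)^{\exp(s/y)}$. For large $y$ it follows that
\[
\nu(U)-\mu(U)\ge
\begin{cases}
(\kappa-1)\min\{\mu(U),e^{-y}\}&\text{if }\mu(U)\le1/2,\\
(1-1/\kappa)\min\{\mu(U^c),e^{-y}\}&\text{if }\mu(U^c)\le1/2.
\end{cases}
\]
For measures up to $e^{-y}$ this uses only $s>\ln\kappa$. Between $e^{-y}$ and $1/2$, use that $m^{\exp(-s/y)}-m$ and $m-m^{\exp(s/y)}$ are concave in $m$ and have order $1/y$ at $m=1/2$.

In particular $\nu(U)\ge\mu(U)$, which settles the case $\mathcal E_Z=\varnothing$. Otherwise let $T(t)=\mu(g>t\mid\mathcal E_Z)$. The last display gives
\[
\nu(g>t)-\mu(g>t)\ge\mu(\mathcal E_Z)\big(\chi(T(t))-T(t)\big).
\]
Multiply by $\phi'(t)$ and integrate. Since $\int_0^1\phi'T=\E_\mu[\phi(g)\mid\mathcal E_Z]$ and $\int_0^1T=\E_\mu[g\mid\mathcal E_Z]$, it remains to prove that $\int_0^1\phi'\chi(T)\ge\phi(\int_0^1T)$.

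Let $c\in[0,1]$ be a point where the nonincreasing function $T$ crosses $1/(\kappa+1)$. If $0<c<1$, Chebyshev's integral inequality on $[0,c]$ and on $[c,1]$ gives
\[
\int_0^1\phi'\chi(T)\ge\phi(c)-\frac{\phi(c)}{\kappa c}\int_0^c(1-T)+\frac{\kappa(1-\phi(c))}{1-c}\int_c^1T.
\]
As $\phi\le\chi$, the first fraction is at most $1$ and the second is at least $1$. One of the two is the derivative at $c$ of a branch attaining the minimum in $\phi(c)$, and is thus a supergradient $m$ of $\phi$ at $c$. The right side is at least $\phi(c)+m(\int_0^1T-c)\ge\phi(\int_0^1T)$. If $c\in\{0,1\}$, Chebyshev's inequality gives the lower bound $\chi(\int_0^1T)$, which also suffices.
\end{proof}

\begin{proposition}\label{prop:window}
Fix $\alpha,\beta>0$ and $0<\eps<1/2$, and let $L$ be large. If $\mu\in\Delta_\alpha$ and $\mu'=\mu+v(\delta_a-\delta_b)\in\Delta[q]$ satisfy $F_a(\mu)\ge\eps$ and $F_b(\mu')\ge\eps$, then
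\[
v<\frac{\Lambda(\eps)+\beta}{eL}.
\]
\end{proposition}

\begin{proof}
Suppose not. Put $s=\Lambda(\eps)+\beta/2$ and $\kappa=e^{\Lambda(\eps)+\beta/4}$. Then $(1-\eps)^\kappa<\eps$, so $\phi(\eps)>1-\eps$. Choose $\zeta\le1/20$ with $(1-7\zeta)s>\ln\kappa$ and $\phi(\eps)-3\kappa\zeta>1-\eps$.

For $0\le u\le\beta/(4eL)$ we have $\mu_u\in\Delta_{\alpha/2}$. The integral of \eqref{eq:russo} is at most $1$, so $\sum_jI_j(f_a;\mu_u)\le16eL/(\alpha\beta)$ on at least half of this interval. Fix such a $u$ for which $\mu_u$ is also $a$-tame. Apply Proposition \ref{prop:mask}, under $\mu_u$ and with $L'=L-6q\ln L$, to the function $\E_Hf_a$ of Lemma \ref{lem:tame}. We obtain $\eta\ge\eta_0$ and $(V,\omega,\Pi)$ with
\[
\E\|\Pi(f_a)_\omega-F_a(\mu_u)\|_2^2\le9\zeta^2.
\]
Set
\[
\nu=\mu_u+\frac{s}{eL'}(\delta_a-\delta_b),\qquad\nu'=\mu_u+\frac{s}{e\eta L'}(\delta_a-\delta_b).
\]
Then $\nu=(1-\eta)\mu_u+\eta\nu'$. Thus drawing $\omega$ off $V$, and letters from $\nu'$ on $V$, produces a sample from $\nu$.

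Let $f^*$ be as in Lemma \ref{lem:sand}. Apply Lemma \ref{lem:block} to one block after another, with $y=(1-7\zeta)\eta L'$ and with $(1-7\zeta)s$ in place of $s$. This is allowed because $\Pi_Z$ preserves monotonicity in the coordinates outside $Z$. The unused coordinates of $V$ form one more block, with the empty event. Since $\phi(f^*)=f^*\ge f_a$, we get
\[
1-F_b(\nu)\ge\E\,\E_{\nu'}\phi(f^*_\omega)\ge\E\,\E_{\mu_u}\phi(\Pi(f_a)_\omega)\ge\phi(\eps)-3\kappa\zeta>1-\eps.
\]
But $u+s/(eL')\le v$, so $\nu(d)\le\mu'(d)$ for all $d\ne b$. By \eqref{eq:mono}, $F_b(\mu')\le F_b(\nu)<\eps$, a contradiction.
\end{proof}

\subsection{The Boundary Is Negligible}

Fix $0<\rho<\eps/(q+1)$. The sets $U_a=\{F_a\ge\rho\}$ cover $\Delta[q]$. Let $\mathcal O$ be the set of points lying in at least two of them.

\begin{lemma}\label{lem:bdry}
We have $\gamma(\mathcal O)=O(1/L)$. Moreover, $\gamma(\mathcal O\setminus\Delta_\alpha)\le(c_\alpha+o(1))/L$, where $c_\alpha$ depends only on $\alpha,q,\rho$ and tends to $0$ with $\alpha$.
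\end{lemma}

\begin{proof}
For $\mu\in U_a\cap U_b$, name the two letters so that $\mu(a)\ge\mu(b)$. Then $\rho\le F_a(\mu)\le1-\rho$. Write $\mu=\nu_u$ with $\nu(a)=0$, and let $m=\min_{d\ne a}\nu(d)$, so that $\mu_*=e^{-u}m$. Under $\gamma$, the point $\nu$ is uniform on its face, and $u$ is independent of it with density at most $(q-1)e^{-u}$.

By Lemma \ref{lem:eff} and the remark preceding Lemma \ref{lem:tame}, the measures that are not $a$-tame have volume $O(L^{-2})$. At the others, Lemma \ref{lem:tame}, \eqref{eq:decay} and \eqref{eq:russo} give
\[
\frac\rho4\le\Var(\E_Hf_a)\le3\int_0^1\sum_{j\notin H}\|P_tD_jf_a\|_2^2\,dt\le\frac{C\ln(1/\mu_*)}{L}\,\frac{d}{du}F_a(\nu_u).
\]
The derivative has integral at most $1$. Integrating and summing over $a$, we find
\[
\gamma(\mathcal O\setminus\Delta_\alpha)\le O(L^{-2})+\frac{C(q,\rho)}{L}\,\E_\nu\sup\Big\{z\ln\frac{e}{zm}\;\Big|\;0<z\le\min(1,\alpha/m)\Big\}.
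\]
The supremum is at most the integrable function $\ln(e/m)$, and it tends to $0$ with $\alpha$. Dominated convergence gives the second claim. Taking $\alpha=1$ gives the first.
\end{proof}

\subsection{Interfaces Have Total Projection at Most $q-1$}

Put $\tau=L^{-1/2}$ and $\xi^a=(1-\tau)\xi+\tau\delta_a$. The set $U_a^+=\{\xi\in\Delta[q]\mid\xi^a\in U_a\}$ contains $U_a$, by \eqref{eq:mono}. Implied constants may depend on $q,\rho,\alpha$.

\begin{lemma}\label{lem:triple}
For distinct $a,b,c$, we have $\gamma(U_a^+\cap U_b^+\cap U_c^+\cap\Delta_\alpha)=O(\tau^2)$ and $\gamma(U_a\cap U_b\cap U_c\cap\Delta_\alpha)=O(L^{-2})$.
\end{lemma}

\begin{proof}
Let $\xi,\xi'$ be points of the first set that agree off $\{a,b,c\}$. After permuting the three letters and possibly exchanging the points, we may write
\[
\xi'=\xi+t(\delta_a-\delta_b)+t'(\delta_a-\delta_c),\qquad t\ge t'\ge0.
\]
By \eqref{eq:mono}, the measure $\mu=\xi^a+(1-\tau)t'(\delta_a-\delta_c)$ lies in $U_a\cap\Delta_{\alpha/2}$. Also $(\xi')^b=\mu+((1-\tau)t-\tau)(\delta_a-\delta_b)$ lies in $U_b$. Proposition \ref{prop:window}, at level $\rho$, gives $t=O(\tau+1/L)$. So each of these planar sections has area $O(\tau^2+L^{-2})$, and Fubini's theorem gives the first bound. The same argument with $\tau=0$ gives the second.
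\end{proof}

Let $d\ell$ be the measure on $ab$-lines for which $\gamma(X)=\int\len(X\cap\ell)\,d\ell$. Let $\sigma_{ab}$ be the measure of the set of $ab$-lines that meet $U_a\cap U_b\cap\Delta_\alpha$.

\begin{proposition}\label{prop:proj}
We have $\sum_{a<b}\sigma_{ab}\le q-1+o(1)$.
\end{proposition}

\begin{proof}
Let $N(\xi)\ge1$ be the number of sets $U_a^+$ containing $\xi$. By scaling and Lemma \ref{lem:bdry},
\[
\int(N-1)\,d\gamma\le(1-\tau)^{1-q}\sum_a\gamma(U_a)-1\le(q-1)\tau+O(\tau^2).
\]
Since $\binom N2=N-1$ for $N\in\{1,2\}$, Lemma \ref{lem:triple} yields
\begin{equation}\label{eq:pairs}
\sum_{a<b}\gamma(U_a^+\cap U_b^+\cap\Delta_{\alpha/2})\le(q-1)\tau+O(\tau^2).
\end{equation}
For $\mu\in U_a\cap U_b\cap\Delta_\alpha$ and $0\le t\le\tau$, let $\xi=(\mu-t\delta_a-(\tau-t)\delta_b)/(1-\tau)\in\Delta_{\alpha/2}$. By \eqref{eq:mono},
\[
\xi^a=\mu+(\tau-t)(\delta_a-\delta_b)\in U_a,\qquad\xi^b=\mu-t(\delta_a-\delta_b)\in U_b.
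\]
So the image of $U_a^+\cap U_b^+\cap\Delta_{\alpha/2}$ under the contraction $\xi\mapsto\xi^a$ contains a segment of length $\tau$ on the $ab$-line through $\mu$. The corresponding term of \eqref{eq:pairs} is therefore at least $\tau\sigma_{ab}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
By Lemma \ref{lem:triple}, outside a set of volume $O(L^{-2})$, each point of $\mathcal U(f)\cap\Delta_\alpha$ lies in at most two of the sets $U_a$. Its two likeliest values $a,b$ satisfy $F_a+F_b\ge1-q\rho$ and $F_a,F_b\le1-\eps$. Hence $F_a,F_b\ge\eps-q\rho>\rho$. By Proposition \ref{prop:window}, such points form a set of diameter at most $(\Lambda(\eps-q\rho)+o(1))/(eL)$ on each $ab$-line. Proposition \ref{prop:proj} and Lemma \ref{lem:bdry} give
\[
L\,\gamma(\mathcal U(f))\le\frac{q-1}{e}\,\Lambda(\eps-q\rho)+c_\alpha+o(1).
\]
Let $L\to\infty$, then $\alpha\to0$, and then $\rho\to0$.
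\end{proof}

\subsection{Tightness}\label{sec:tight}

It remains to prove the lower bound in Theorem \ref{thm:main}, where we may take $a=0$. We use a cyclic version of tribes \cite{BL}, arranged so that the value $0$ separates all the other values from one another.

Place the coordinates on a cycle, and let $r=\lfloor\ln n\rfloor$. For $S\subseteq[q]$, let $T(S)$ be the event that some $r$ consecutive letters all lie in $S$. For $1\le b\le q-1$, set
\[
f(x)=b\quad\text{if }T(\{1,\ldots,b\})\text{ holds and }T(\{0,\ldots,b-1\})\text{ fails}.
\]
These cases are mutually exclusive. If none of them occurs, set $f(x)=0$. This function is invariant under rotations. Changing a letter to $b\ge1$ preserves both conditions for $f=b$. So does changing a $0$ to any other letter, which shows that changing a letter to $0$ preserves $f=0$. Thus $f$ is symmetric and monotone.

Let $G(p)$ be the probability of $T(S)$ when $\mu(S)=p$; it increases with $p$. Consider the $n$ events that a given position is outside $S$ and the next $r$ positions are in $S$. Two such events are disjoint if their positions overlap, and each is independent of all those that it does not overlap. The Chen--Stein approximation \cite[Theorem 1]{AGG} shows that the probability that none occurs is within $(2r+1)p^r$ of $\exp(-n(1-p)p^r)$. Hence, uniformly for $p\le1/2$,
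\[
G(p)=1-\exp(-n(1-p)p^r)+o(1).
\]
In particular, $G(p)\to0$ for $p<1/e$ and $G(p)\to1$ for $p>1/e$. The function $\ln(n(1-p)p^r)$ is bounded at $p=1/e$, and its derivative is $(1+o(1))e\ln n$ at $p=1/e+o(1)$. So for fixed $\eps'\in(\eps,1/2)$ there is an interval $J$, shrinking to $1/e$, on which $\eps'-o(1)\le G\le1-\eps'+o(1)$, with
\[
\len(J)=(1+o(1))\,\frac{\Lambda(\eps')}{e\ln n}.
\]

Put $p_b=\mu(\{1,\ldots,b\})$ and $p_b'=\mu(\{0,\ldots,b-1\})$. Then
\[
G(p_b)-G(p_b')\le F_b(\mu)\le\min\{G(p_b),\,1-G(p_b')\}.
\]
Fix a small $\alpha>0$. Among the $\mu\in\Delta_\alpha$ with $\mu(b)-\mu(0)\ge\alpha$, let $X_b$ consist of those with $p_b\in J$, and let $X_b'$ consist of those with $p_b'\in J$. On both sets $p_b-p_b'\ge\alpha$. Moreover, $p_c\le p_b'-\alpha$ for $1\le c<b$, and $p_c'\ge p_b+\alpha$ for $c>b$. Thus $F_c=o(1)$ for $c\notin\{0,b\}$. We also have $F_b=G(p_b)+o(1)$ on $X_b$, and $F_b=1-G(p_b')+o(1)$ on $X_b'$. For large $n$, these $2(q-1)$ sets are therefore disjoint and contained in $\mathcal D_0(f)$.

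Exchanging $\mu(0)$ and $\mu(b)$ preserves $\gamma$ and exchanges $p_b$ with $p_b'$. Hence
\[
\gamma(X_b)+\gamma(X_b')=\gamma\big(\{\mu\in\Delta_\alpha\mid p_b\in J,\ |\mu(b)-\mu(0)|\ge\alpha\}\big).
\]
Given $p_b\in J$, the atoms in $\{1,\ldots,b\}$ and the remaining atoms form independent uniform points of two scaled simplices. So the conditions involving $\alpha$ fail with conditional probability $O_q(\alpha)$. Finally, $p_1,\ldots,p_{q-1}$ are distributed as the order statistics of $q-1$ independent uniform points of $[0,1]$, so $\sum_b\gamma(p_b\in J)=(q-1)\len(J)$. We conclude that
\[
\gamma(\mathcal D_0(f))\ge\big(1-O_q(\alpha)-o(1)\big)\,\frac{q-1}{e}\cdot\frac{\Lambda(\eps')}{\ln n}.
\]
Letting $n\to\infty$, and then $\alpha\to0$ and $\eps'\to\eps$, completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
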